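# Spin Hamilton Operators, Connected Interactions, Energy Level Crossing and Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract** We consider $N$ coupled spins of arbitrary finite dimensions. We determine all interactions for which almost every choice of the one-spin terms excludes energy level crossing at every value of the coupling. The only obstructions are a disconnected interaction and an interaction with only odd-body terms on an even number of qubits. We also show, in every dimension, that permuting the factors of a generic product interaction removes all crossings and genuinely entangles all eigenstates exactly when the permutation has no fixed point.

## 1 Introduction

Let $\mathcal H=\mathbb C^{n_1}\otimes\cdots\otimes\mathbb C^{n_N}$ with $N\ge2$ and $n_j\ge2$, and let $\Lambda=\{1,\dots,N\}$ be the set of sites. Write $A^{(j)}$ for a matrix $A$ acting on site $j$. We study

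$$H(h,\epsilon)=\sum_{j=1}^N h_j^{(j)}+\epsilon V,\qquad h=(h_1,\dots,h_N). \tag{1}$$

For hermitian $h_j$ and $V$, a *level crossing* is a real $\epsilon$ at which some eigenvalue is degenerate. A vector is *genuinely entangled* if it factorizes across no bipartition of $\Lambda$.

Steeb, Hardy and de Greef [1] replaced the interaction $A\otimes B$ by $B\otimes A$, which gives

$$K=\alpha A\otimes I+\beta I\otimes B+\epsilon B\otimes A. \tag{2}$$

For $A=\sigma_z$, $B=\sigma_x$ they found by diagonalization that this swap removes the crossings and entangles the eigenvectors. Other explicit spin models are treated in [2].

The von Neumann–Wigner count [3] does not decide when this happens in general. It concerns the space of all hermitian matrices, and in a small family such as (1) the conditions for degeneracy can be dependent [4,5]. Rigorous non-crossing rules [6,7] rest on transversality properties that must be verified for each family. For spin chains, the discriminant argument [8] gives a simple spectrum at almost every point, but it does not exclude crossings along a path. The criterion of [9] concerns only the ground state.

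To state our result, write $V=\sum_{T\subseteq\Lambda}V_T$, where $V_T$ is a sum of Kronecker products with traceless factors on $T$ and identity factors elsewhere. This expansion is unique. A nonempty $T$ with $V_T\ne0$ is a *term*. A nonempty set is *covered* if it lies in a term, and two sites are *adjacent* if they form a covered set. We call $V$

- *connected* if the adjacency graph on $\Lambda$ is connected,
- *odd* if all $n_j=2$ and every term has an odd number of sites,
- *exceptional* if it is disconnected, or if it is odd and $N$ is even.

**Theorem 1.** *Let $V$ be hermitian, and let $h$ range over all tuples of hermitian matrices.*

*(a) If $V$ is not exceptional, then for almost all $h$ the spectrum of (1) is simple for every real $\epsilon$.*

*(b) If $V$ is exceptional and not a multiple of the identity, then every $h$ in some nonempty open set has a level crossing with $\epsilon>0$.*

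*(c) If $V$ is connected, then for almost all $h$ no eigenvector is a product state for any real $\epsilon\neq0$. Apart from finitely many $\epsilon$, all eigenvectors are genuinely entangled.*

No genericity is required of $V$. In (2) the same matrices occur in the fields and in the interaction, so (2) needs a separate argument. Theorem 2 in Section 5 extends the result of [1] to every dimension, every $N$ and every permutation without fixed points.

Odd Hamilton operators were singled out by Bremner, Dodd, Nielsen and Bacon [10] as the only entangling qubit interactions that are not universal for quantum computation. For level crossing the answer is different, since odd interactions on an odd number of qubits obey the non-crossing rule.

## 2 Kernels, Eigenvalues and Eigenvectors

In Sections 2 and 3 all matrices and parameters are complex. Put $x=(h,\epsilon)\in\mathbb C^m$ with $m=1+\sum n_j^2$. Multiples of the identity can be absorbed into $h_1$, so we assume $\operatorname{tr}V=0$ and study the algebraic cone

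$$\Sigma=\{x:\dim\ker H(x)\ge2\}.$$

**Proposition.** *If $V$ is not exceptional, then $\dim\Sigma\le m-3$.*

We use three standard facts about complex analytic sets [11]. One equation lowers the local dimension by at most one. Local dimension is upper semicontinuous. An analytic subset of full dimension in a connected manifold is the whole manifold.

A *frame* is a choice of a basis, not necessarily orthogonal, at each site. For $S\subseteq\Lambda$, let $e_S$ be the product of the second basis vectors on $S$ and the first basis vectors elsewhere. Let $V(S,S')$ be the coefficient of $e_S$ in $Ve_{S'}$. Frames form an irreducible variety, so finitely many generic conditions can be imposed together. We abbreviate $\{j\}$ to $j$.

**Lemma 1.** *The following hold for a generic frame.*

*(i) If the symmetric difference $S\triangle S'$ is covered, then $V(S,S')\ne0$.*

*(ii) Let $j\notin S$. Suppose there is a term $T\ni j$ such that $T\cap S$ has odd size or contains a site $i$ with $n_i\ge3$. Then $V(j,\emptyset)\ne V(S\cup j,S)$.*

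*Proof.* (i) We have $V(S,S')=\operatorname{tr}(V\bigotimes_iR_i)$. For $i\in S\triangle S'$ the matrix $R_i$ ranges over the rank-one nilpotents, which span the traceless matrices. For the other sites it ranges over the rank-one idempotents, which span all matrices. If the entry vanished identically, then $V_T=0$ for all $T\supseteq S\triangle S'$.

(ii) The difference is a trace of the same kind, with $R_j$ nilpotent and with the factors on $S$ replaced by $\Delta=\bigotimes_SQ_i-\bigotimes_SQ_i'$. Here $Q_i,Q_i'$ are the first two coordinate projections. The span of all $\Delta$ is invariant under conjugation by $\prod_S SL(n_i)$. For $U\subseteq S$, the spaces of operators that are traceless on each site of $U$ and the identity elsewhere are inequivalent irreducible representations. So the span contains each such space in which $\Delta$ has a nonzero component.

For $U=T\cap S$ this component is a nonzero multiple of

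$$\bigotimes_{i\in U}(Q_i-I/n_i)-\bigotimes_{i\in U}(Q_i'-I/n_i).$$

The two factors at site $i$ are opposite if $n_i=2$ and linearly independent if $n_i\geq3$. Hence the component is nonzero, and identical vanishing would force $V_T=0$. ∎

Take $\epsilon=0$ and $h_j=\operatorname{diag}(0,\omega_j,\dots)$ in a frame, with any further entries generic. Then $e_S$ has eigenvalue $\omega_S=\sum_{j\in S}\omega_j$. If $\omega$ is generic subject to $\omega_{S_1}=\dots=\omega_{S_k}=0$, the kernel is spanned by those $e_S$ for which the indicator function of $S$ is a linear combination of those of $S_1,\dots,S_k$.

As in the transversality method of [6], we consider parameters and eigenvectors together:

$$\mathcal I=\{(x,\psi):\psi\ne0,\ H(x)\psi=0\}.$$

A point is *regular* if $(y,\phi)\mapsto H(y)\psi+H(x)\phi$ maps onto $\mathcal H$. The regular points form a manifold of dimension $m$. If $H(x)$ is diagonalizable, let $P$ be the spectral projection onto its kernel $\mathcal K$ and put

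$$\mathcal L=\{PH(y)\psi:y\in\mathbb C^m\}. \tag{3}$$

Then $(x,\psi)$ is regular exactly when $\mathcal L=\mathcal K$.

Call a regular point *persistent* if $\dim\ker H\ge2$ on a neighbourhood of it in $\mathcal I$. By the identity theorem for the minors of $H$, persistence is constant on each connected component of the regular set.

For $S\ne\emptyset$, let $\Omega_S$ consist of the points $((h,0),e_\emptyset+e_S)$, where the frame is arbitrary and $h$ is diagonal with kernel spanned by $e_\emptyset,e_S$. This set is connected. Rescaling a basis vector shows that it includes the vectors $e_\emptyset+te_S$ with $t\ne0$. Its points are regular, because diagonal fields put $e_\emptyset$ and $e_S$ in $\mathcal L$. We call $S$ persistent if the points of $\Omega_S$ are.

**Lemma 2.** *If $\dim\Sigma\ge m-2$, then some $S$ is persistent.*

*Proof.* Let $\Sigma'$ be an irreducible component of dimension at least $m-2$. It is a cone, so its section by $\epsilon=0$ has codimension at most two in the space of all $h$.

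The eigenvalues of $H(h,0)$ are the linear forms $E_a=\sum_j\lambda_{j,a_j}$ in the eigenvalues of the $h_j$. Any three of them are independent, since their coefficient vectors are vertices of a cube with the same coordinate sum. The $n\times n$ matrices with a given spectrum form a set of dimension $n^2-n$. Hence three independent linear conditions on the eigenvalues have codimension at least three in $h$.

We can therefore choose $(h,0)\in\Sigma'$ such that exactly two forms $E_a,E_b$ vanish, and such that no $h_j$ has a repeated eigenvalue unless $E_a=E_b$ forces it. A repetition is forced only if $a,b$ differ at a single site $j$. In that case $\dim\ker H=2$ makes $h_j$ diagonalizable. So $(h,0)$ underlies a point of some $\Omega_S$.

Near $(h,0)$, the kernels over $\Sigma'$ form a vector bundle of rank two. Its total space has dimension at least $m$, so it fills a neighbourhood of this regular point in $\mathcal I$. ∎

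Call $S,S'$ *neighbours* if $S\cap S'$, $S\setminus S'$ and $S'\setminus S$ are nonempty and $S\triangle S'$ is covered.

**Lemma 3.** *(i) A single site is not persistent.*

*(ii) If $S,S'$ are neighbours, then both are persistent or neither is.*

*(iii) Let $S\neq\emptyset$ and $j\notin S$. If $S\cup j$ is covered, or if the hypothesis of Lemma 1(ii) holds, then $S$ and $S\cup j$ are both persistent or neither is.*

*Proof.* (i) Change the basis of the double eigenspace of $h_j$ so that $\psi$ becomes a basis vector, and shift the other eigenvalue slightly. This gives nearby points of $\mathcal I$ with one-dimensional kernel.

For (ii) and (iii) we use a generic frame. The regular vectors in a fixed kernel form a Zariski open set, which is connected. It therefore suffices to find one kernel containing a regular limit point of each of the two sets $\Omega$.

(ii) Impose $\omega_S=\omega_{S'}=0$. The kernel is spanned by $e_\emptyset,e_S,e_{S'}$. The vector $\psi=e_\emptyset+te_S$ gives a limit point of $\Omega_S$, at which $\mathcal L$ contains $e_\emptyset$, $e_S$ and $PV\psi$. The coefficient of $e_{S'}$ in $V\psi$ is $V(S',\emptyset)+tV(S',S)$. By Lemma 1 it is nonzero for some $t\ne0$, and the point is then regular. The same holds with $S$ and $S'$ exchanged.

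(iii) Impose $\omega_S=\omega_j=0$. The kernel is spanned by $e_\emptyset,e_j,e_S,e_{S\cup j}$. At $e_\emptyset+e_{S\cup j}$, the fields on site $j$ alone give $\mathcal L=\mathcal K$. At $e_\emptyset+te_S$, the fields put $e_\emptyset$, $e_S$ and $e_j+te_{S\cup j}$ in $\mathcal L$. This point is therefore regular if

$$t^2V(j,S)+t\,[V(j,\emptyset)-V(S\cup j,S)]-V(S\cup j,\emptyset)\ne0 .$$

By Lemma 1 this holds for some $t\neq0$. ∎

Now let $V$ be connected. Transpositions of adjacent sites generate all permutations. Each of them fixes a set $S$ with $|S|\geq2$ or sends it to a neighbour. So persistence depends only on $k=|S|$.

Fix a term $T$ with $|T|\ge2$ and a site $j\in T$. For $1\le k<|T|$, choose $S\subseteq T\setminus j$ of size $k$. For $|T|\le k\le N-2$, choose $S\not\ni j$ of size $k$ so that $|S\cap T|$ is whichever of $|T|-1$ and $|T|-2$ is odd. In both cases Lemma 3(iii) passes from $k$ to $k+1$. By Lemma 3(i), no proper subset of $\Lambda$ is persistent.

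Lemma 3(iii) also reaches $\Lambda$ if $\Lambda$ is a term, if some term has even size, or if some $n_i\ge3$. In the last case we take $j$ adjacent to $i$. By Lemma 2, the Proposition is proved except when $V$ is odd and $N\ge5$ is odd. There it remains to show that $\Lambda$ is not persistent.

## 3 Pauli Spin Matrices and Odd Interactions

Let $V$ be odd. Let $X$ be the space of parameters with all $h_j$ traceless, which has dimension $p=3N+1$. Put

$$J=(i\sigma_y)^{\otimes N},\qquad \tau(\psi,\phi)=\psi^TJ\phi .$$

For even $N$ this is the form behind the $N$-tangle [12]. Every Pauli matrix satisfies $\sigma^T\sigma_y=-\sigma_y\sigma$, and therefore

$$H(x)^TJ=-JH(x),\qquad x\in X. \tag{4}$$

Thus the spectrum is symmetric about zero. In any frame, $\tau(e_S,e_{S'})\ne0$ exactly when $S'$ is the complement $S^c$. For $h_j=\operatorname{diag}(-\omega_j/2,\omega_j/2)$ and $\epsilon=0$, the eigenvalue of $e_S$ is $E_S=\omega_S-\omega_\Lambda/2$.

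For the rest of this section, let $V$ be connected and let $N\ge5$ be odd. Suppose that $\Lambda$ is persistent. The form $\tau$ is antisymmetric, so $\tau(\psi,H(y)\phi)$ is symmetric for $y\in X$. Define

$$q_y(\psi)=\tau(\psi,H(y)\psi),$$

$$\mathcal Z=\{(x,\psi)\in X\times\mathcal H: H(x)\psi=0,\ q_y(\psi)=0\text{ for all }y\in X\}.$$

Call a point of $\mathcal Z$ *thick* if the local dimension of $\mathcal Z$ there is at least $p$. Limits of thick points are thick. Call a point with diagonalizable $H(x)$ *tame* if $\dim\mathcal L\ge\frac12\dim\mathcal K$, where now $y\in X$ in (3).

**Lemma 4.** *Near a tame point, either all points of $\mathcal Z$ are thick or none is.*

*Proof.* The linearized equations for $(y,\phi)$ are

$$H(x)\phi+H(y)\psi=0,\qquad \tau(\phi,H(y')\psi)=0\quad\text{for all }y'\in X.$$

The first gives $PH(y)\psi=0$, which confines $y$ to a space of dimension $p-\dim\mathcal L$. By (4), $\mathcal K$ is $\tau$-orthogonal to the range of $H(x)$, and $\tau$ is nondegenerate on $\mathcal K$. So the solutions with $y=0$ form a space of dimension $\dim\mathcal K-\dim\mathcal L$.

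The solution space therefore has dimension at most $p$. Locally $\mathcal Z$ lies in a connected manifold of dimension $p$, and it either fills this manifold or has smaller dimension throughout. ∎

For $S\ne\Lambda$, including $S=\emptyset$, let $\Gamma_S$ consist of the points $((h,0),e_\emptyset+e_S)$, where the frame is arbitrary and $h$ is traceless and diagonal with kernel spanned by $e_\emptyset,e_S,e_{S^c},e_\Lambda$. This set is connected. Diagonal fields show that those of its points which lie in $\mathcal Z$ are tame. Call $S$ thick if all points of $\Gamma_S$ are thick points of $\mathcal Z$.

**Lemma 5.** *The empty set is thick.*

*Proof.* Let $x_0=(h,0)\in X$ be diagonal with kernel spanned by $e_\emptyset,e_\Lambda$. Since $\Lambda$ is persistent, $\Sigma$ has codimension at most two at $x_0$.

For $x\in\mathbb C^m$ near $x_0$, write $H(x)=H(x')+cI$ with $x'\in X$. The two eigenvalues near zero have the form $c\pm E$, so $c=0$ on $\Sigma$. Hence $\Sigma\cap X$ contains a hypersurface $W$ of $X$ through $x_0$.

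Let $x$ be a smooth point of $W$ near $x_0$. Differentiating $H\psi=0$ along $W$ and using (4) gives $q_y=0$ on $\ker H(x)$ for every tangent vector $y$.

Choose a diagonal field $y_0$ with $\omega_\Lambda\ne0$. On $\ker H(x_0)$, the form $q_{y_0}$ is a nonzero multiple of the product of coordinates $\phi_\emptyset\phi_\Lambda$. It remains nondegenerate on $\ker H(x)$. So $y_0$ is not tangent to $W$ at $x$, and the two null lines of $q_{y_0}$ in $\ker H(x)$ satisfy all the equations of $\mathcal Z$. As $x$ varies these lines sweep out sets of dimension $p$, and they accumulate at $\{x_0\}\times\mathbb Ce_\emptyset$. ∎

**Lemma 6.** *Let $S$ be thick. Suppose that $S=\emptyset$ and $S'$ is a covered pair, or that $S,S'$ are neighbours with $S\cup S'\ne\Lambda$. Then $S'$ is thick.*

*Proof.* Take a generic frame, and let $x$ be the diagonal point with $\omega$ generic subject to $\omega_\Lambda=\omega_S=\omega_{S'}=0$. The family $\mathcal F=\{\emptyset,S,S'\}$ has $r=2$ or $r=3$ members. The kernel has the $2r$ basis vectors $e_U,e_{U^c}$ with $U\in\mathcal F$, and the $r$ linear forms $E_U$ are independent.

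By Lemma 1 we can choose $\psi=e_\emptyset+te_S$ with $t\ne0$ so that $V\psi$ has a nonzero coefficient of $e_{S'}$. The point $(x,\psi)$ is a limit point of $\Gamma_S$, so it is thick. The $\epsilon$-direction and $r-1$ suitable diagonal fields span an $r$-dimensional space $Y$ on which $y\mapsto PH(y)\psi$ is injective. So the point is also tame.

The intersection of $\mathcal Z$ with $(x+Y)\times\mathcal H$ has dimension at least $r$ at $(x,\psi)$. Its nearby points $(x+y,\phi)$ satisfy $PH(y)\phi=0$, which forces $y=0$. Hence the common zero set of all $q_y$ in $\mathcal K$ has dimension at least $r$ at $\psi$.

For diagonal fields $y$ and $\phi\in\mathcal K$ we have

$$q_y(\phi)=-2\sum_{U\in\mathcal F}\tau(e_U,e_{U^c})\,E_U(y)\,\phi_U\phi_{U^c}.$$

So the common zeros satisfy $\phi_U\phi_{U^c}=0$ for all $U\in\mathcal F$. Near $\psi$ these equations define two subspaces of dimension $r$:

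$$F=\operatorname{span}(e_\emptyset,e_S,e_{S'}),\qquad F'=\operatorname{span}(e_\emptyset,e_S,e_{S'^c}).$$

On one of them all $q_y$ must vanish. It is not $F'$, because $\tau(e_{S'^c},V\psi)\ne0$. Thus all $q_y$ vanish on $F$ for generic frames, and by continuity for all frames. In particular $\Gamma_{S'}\subseteq\mathcal Z$.

The tame points of $\{x\}\times F$ form a Zariski open, hence connected, set. By Lemma 4 they are all thick. They include a point with vector $e_\emptyset+t'e_{S'}$, $t'\ne0$. For $r=2$ this follows from the diagonal fields, and for $r=3$ we also use $V(S,S')\ne0$. That point is a limit point of the connected set $\Gamma_{S'}$, so Lemma 4 shows that $S'$ is thick. ∎

By Lemmas 5 and 6 a covered pair is thick. Transpositions of adjacent sites show that, for $2\le|S|\le N-2$, thickness depends only on $|S|$.

Since $V$ is connected and odd, there is a covered triple $\{i,j,l\}$. For $2\le k\le N-3$, choose $S$ of size $k$ containing $i$ but not $j$ or $l$. Lemma 6 applies to $S'=S\triangle\{i,j,l\}$, which has size $k+1$. Hence all sets of size $N-2$ are thick.

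Now let $S^c$ be a covered pair. Then $\tau(\psi,V\psi)=0$ for $\psi=e_\emptyset+te_S$, for all $t\neq0$ and all frames. But the coefficient of $t$ is $2\tau(e_\emptyset,e_\Lambda)V(\Lambda,S)$, which is generically nonzero by Lemma 1. This contradiction completes the proof of the Proposition.

## 4 Energy Level Crossing and Entanglement

We return to hermitian matrices and prove Theorem 1.

*Proof of (a).* Every $h$ with a level crossing lies in the image of $\Sigma\times\mathbb C$ under

$$((h,\epsilon),E)\mapsto(h_1+EI,h_2,\dots,h_N).$$

By the Proposition this image has dimension at most $m-2$ in $\mathbb C^{m-1}$, so a nonzero polynomial vanishes on it. The hermitian tuples are a real form of $\mathbb C^{m-1}$. The hermitian zeros of this polynomial therefore have measure zero. ∎

*Proof of (b).* First let $V=V'\otimes I+I\otimes V''$ across a bipartition $L|R$, so that $H=H_L\otimes I+I\otimes H_R$. The *spread* of an operator is its largest minus its smallest eigenvalue. Label the sides so that the spreads of $V',V''$ satisfy $w'\ge w''$. Then $w'>0$.

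Let $g(h,\epsilon)$ be the spread of $H_L$ minus the smallest gap between consecutive eigenvalues of $H_R$. A zero of $g$ gives a degenerate eigenvalue of $H$. Put $h_j=0$ on $L$.

- If $R$ is not a single qubit, or if $w''=0$, choose the fields on $R$ so that $H_R$ has simple spectrum at $\epsilon=0$. Then $g(h,0)<0$, while $g\ge\epsilon(w'-w''/2)-O(1)>0$ for large $\epsilon$.
- Otherwise choose the field $-V''$ on $R$. Then $g(h,0)<0<g(h,1)$.

In both cases the sign change survives small changes of $h$.

Now let $V$ be odd and $N$ even. We may take $V\neq0$ and all $h_j$ traceless. By (4), $JH$ is antisymmetric. Its Pfaffian $f$ satisfies $f^2=\det H$. The eigenvalues form $2^{N-1}$ pairs $\pm E$, so $\det H\ge0$ and $f$ is real.

Projections onto product states span all operators, so there is an orthonormal frame with $V(\emptyset,\emptyset)\ne0$. Choose real $\omega$ generic subject to $\omega_\Lambda=0$. The compression of $V$ to the kernel $\operatorname{span}(e_\emptyset,e_\Lambda)$ is hermitian, nonzero and, by (4), traceless. It is therefore invertible, and first-order perturbation theory gives $f(h,\epsilon_1)\ne0$ for a small $\epsilon_1>0$.

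As $\omega_\Lambda$ passes through zero, $\det H(h,0)$ has a zero of order exactly two, so $f(h,0)$ changes sign. Hence $f(h,0)f(h,\epsilon_1)<0$ on a nonempty open set of $h$. At an intermediate zero of $f$, the antisymmetric matrix $JH$ has a kernel of dimension at least two. ∎

*Proof of (c).* Let $u=\bigotimes u_j$ be an eigenvector with $\epsilon\ne0$. Then $Vu$ is a sum of vectors that differ from $u$ in one factor only. This is a complex algebraic condition on $u\in\prod\mathbb P^{n_j-1}$, and it fails generically by Lemma 1(i) applied to a covered pair. So these $u$ form a set of real dimension at most $d-2$, where $d=2\sum(n_j-1)$.

Given $u$ and $\epsilon$, the eigenvalue equation fixes the component of each $h_ju_j$ orthogonal to $u_j$. These are $d$ independent real conditions. The semialgebraic set of triples $(u,\epsilon,h)$ thus has dimension at most $\sum n_j^2-1$, and its projection to $h$ has measure zero.

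For the second claim, note that orthonormal frames are Zariski dense. So for almost all $h$, the operator $H(h,0)$ has simple spectrum and Lemma 1(i) holds in every ordering of its eigenbases. The spectrum is then simple for all but finitely many $\epsilon$, and the eigenvectors can be chosen analytic in $\epsilon\in\mathbb R$ [13].

Fix a bipartition. The set of $\epsilon$ with a factorizing eigenvector is semialgebraic. If it is infinite, it contains an interval, and some analytic branch $\psi=e_\emptyset+O(\epsilon)$ factorizes identically. For adjacent $i,j$ on opposite sides this gives $\psi_\emptyset\psi_{\{i,j\}}=\psi_i\psi_j=O(\epsilon^2)$. But the first-order term of $\psi_{\{i,j\}}$ is a nonzero multiple of $V(\{i,j\},\emptyset)\ne0$, a contradiction. ∎

Part (a) extends to $\sum h_j^{(j)}+V(s)$ for any hermitian polynomial path $V(s)$ with one non-exceptional value. Indeed, the exceptional operators form a finite union of subspaces, so only finitely many complex $s$ are exceptional. For every other $s$, the slice $\epsilon=1$ of the cone $\Sigma$ has dimension at most $m-4$, and the count in (a) applies with $s$ in place of $\epsilon$. For each exceptional $s$, the discriminant is a nonzero polynomial in $h$, as large generic fields show.

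## 5 Examples

Theorem 1(a) applies to every pair interaction on a connected graph, including the Ising and Heisenberg interactions. For qubits, the $h_j$ are local magnetic fields of arbitrary direction. The triple spin chain

$$V=\sum_{j=1}^{N-2}\sigma_z^{(j)}\sigma_z^{(j+1)}\sigma_z^{(j+2)},\qquad N\geq3,$$

shows both alternatives. For odd $N$ almost all fields exclude every crossing. For even $N$ an open set of fields has a crossing at the centre of the spectrum.

We now turn to swapped interactions. Let $A_1,\dots,A_N$ be hermitian $n\times n$ matrices with $n\geq2$, let $\pi$ be a permutation, and put $B_j=A_{\pi(j)}$. The operator

$$K_\pi=\sum_{j=1}^N\alpha_jA_j^{(j)}+\epsilon\,B_1\otimes\cdots\otimes B_N$$

contains (2) as the case $N=2$. Consider the following conditions.

- **(G1)** No matrix $sA_j+tB_j$ with $(s,t)\in\mathbb C^2\setminus\{0\}$ has an eigenspace of dimension two or more.
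- **(G2)** In an orthonormal eigenbasis of $A_j$, no entry of $B_j$ vanishes.
- **(G3)** For $i\ne j$, no affine map sends three distinct eigenvalues of $A_i$ to three distinct eigenvalues of $A_j$.

**Theorem 2.** *(a) Assume (G1)–(G3). For all $\alpha\in\mathbb R^N$ outside the zero set of a nonzero homogeneous polynomial, $K_\pi$ has simple spectrum for every real $\epsilon$, and all its eigenvectors are genuinely entangled for every real $\epsilon\ne0$. For $N=2$ this excludes only finitely many ratios $\alpha_1:\alpha_2$, and all eigenvectors have Schmidt rank $n$ apart from finitely many $\epsilon$.*

*(b) If $\pi$ has no fixed point, then (G1)–(G3) hold for almost all $(A_1,\dots,A_N)$. For (2) they also hold for almost all pairs with $\operatorname{tr}(AB)=0$ and, if $n\ge3$, for almost all such traceless pairs.*

*(c) If $\pi$ has a fixed point and no $A_j$ is a multiple of the identity, then $K_\pi$ has an eigenbasis with no genuinely entangled vector, and a nonempty open set of $\alpha$ has a level crossing with $\epsilon>0$.*

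Orthogonality of $A$ and $B$ is the standing assumption of [1]. For $n=2$, a nonzero traceless orthogonal pair is, up to rotation and scaling, the Pauli pair solved there.

*Proof.* (a) Put $M(E,\alpha,\epsilon)=K_\pi-EI$. Suppose that the cone $\{\dim\ker M\ge2\}\subseteq\mathbb C^{N+2}$ has a component $\Sigma'$ of dimension at least $N$.

For a product $a$ of eigenvectors of the $A_j$, let $\lambda(a)\in\mathbb R^N$ list their eigenvalues. These points are distinct by (G1). The section of $\Sigma'$ by $\epsilon=0$ has dimension at least $N-1$, so it contains one of the subspaces

$$E=\alpha\cdot\lambda(a)=\alpha\cdot\lambda(b),\qquad a\ne b .$$

Let $x$ be a generic point of this subspace. Then $\ker M(x)$ is spanned by the products $c$ with $\lambda(c)$ on the line through $\lambda(a)$ and $\lambda(b)$. Let $P$ be the projection onto it.

Choose a site $j$ at which $a,b$ differ, and vary only $E,\alpha_j,\epsilon$. This three-dimensional slice meets $\Sigma'$ in dimension at least one at $x$. So $\Sigma'$ contains points $x+\delta_\nu y_\nu$ of the slice with $0\ne\delta_\nu\to0$ and $y_\nu\to y=(E',s,t)\ne0$. Their kernel vectors are annihilated by $PM(y_\nu)$. Taking limits of orthonormal pairs, we find that $PM(y)P$ has a kernel of dimension at least two inside $\ker M(x)$. There are two cases.

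- If $a,b$ differ at two or more sites, then $\ker M(x)$ is two-dimensional by (G3), so $PM(y)P=0$. The off-diagonal entry gives $t=0$ by (G2). The diagonal entries then give $s=E'=0$.
- If $a,b$ differ only at $j$, then $PM(y)P=sA_j+t\kappa B_j-E'I$, where $\kappa\ne0$ by (G2). Now (G1) gives $s=t=0$, and hence $E'=0$.

Both cases contradict $y\ne0$. So the cone has dimension at most $N-1$, and a nonzero homogeneous polynomial vanishes on its projection to $\alpha$. Fix $\alpha$ outside the zero set. The spectrum is then simple for all real $\epsilon$.

Suppose that $u\otimes v$ is an eigenvector across a bipartition $L|R$, with $\epsilon\ne0$. Projecting the eigenvalue equation onto $u^\perp\otimes v^\perp$ shows, after exchanging the sides if necessary, that $u$ is an eigenvector of $\bigotimes_LB_j$. Projecting the first factor onto $u^\perp$ then shows that $u$ is an eigenvector of $\sum_L\alpha_jA_j^{(j)}$. This operator has simple spectrum, so $u$ is a product of eigenvectors of the $A_j$. This contradicts (G2).

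For $N=2$, let $\lambda_r,\mu_s$ be the eigenvalues of $A_1,A_2$. Write an analytic eigenvector as an $n\times n$ matrix $\Psi$ in their eigenbases, labelled so that $\Psi(0)$ is the matrix unit at $(1,1)$. First-order perturbation theory gives

$$\det\Psi=\epsilon^{n-1}\det\left(\frac{(B_1)_{r1}(B_2)_{s1}}{\alpha_1(\lambda_1-\lambda_r)+\alpha_2(\mu_1-\mu_s)}\right)_{r,s=2}^{n}+O(\epsilon^n).$$

The coefficient is nonzero by (G2) and Cauchy's determinant formula. So the values of $\epsilon$ with a smaller Schmidt rank form a discrete semialgebraic set, which is finite.

(b) Each instance of a condition involves two independent matrices $A,B$. Where the relevant spectra are simple, it is the nonvanishing of a real polynomial in their entries. For (G1) this follows by eliminating $(s:t)\in\mathbb P^1$. For (G2) and (G3) it follows by clearing denominators and multiplying over all labellings of the eigenvalues.

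The nonzero orthogonal pairs form a connected real-analytic manifold, and so do the traceless ones. One example for each condition therefore suffices.

- For (G1), take $A$ diagonal and traceless with distinct entries, and $B$ tridiagonal with zero diagonal and ones beside it.
- For (G2), take $A=\operatorname{diag}(\lambda_r)$ and let $B$ have diagonal $(b_r)$ and all other entries $1$. For $n\ge3$, take distinct $\lambda_r$ with sum zero and $b_r=\prod_{k\ne r}(\lambda_r-\lambda_k)^{-1}$, so that $\sum b_r=\sum\lambda_rb_r=0$. For $n=2$, take $\lambda=(1,2)$ and $b=(2,-1)$.
- For (G3), take generic traceless spectra and eigenbases related by the Fourier matrix. Then $\operatorname{tr}(AB)=0$.

(c) If $\pi(j)=j$, then $A_j^{(j)}$ commutes with $K_\pi$, and there is an eigenbasis in which site $j$ factorizes. Let $b\ne0$ be an eigenvalue of $\bigotimes_{i\ne j}B_i$, and choose eigenvalues $\lambda,\lambda'$ of $A_j$ with $\lambda b<\lambda'b$. Take $\alpha_j(\lambda-\lambda')$ large and positive. The lowest level of the sector $\lambda$ then lies above the highest level of the sector $\lambda'$ at $\epsilon=0$, and below it for large $\epsilon$. ∎

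Part (c) corrects the statement in [1] that the three-spin operator with interaction $\sigma_z\otimes\sigma_y\otimes\sigma_x$ has no level crossing. The permutation used there fixes the middle spin. Without the pair couplings the eigenvalues are

$$\pm\hbar\omega_2\pm\sqrt{\hbar^2(\omega_1\pm\omega_3)^2+\epsilon^2},$$

with independent signs. Two of them cross at $\epsilon^2=\hbar^2(\omega_2^2-(\omega_1+\omega_3)^2)$ whenever this number is positive. The crossing survives small values of the pair couplings of [1], since these commute with $\sigma_y^{(2)}$. By the remark at the end of Section 4, almost every perturbation of the three field vectors removes it.

In summary, the effect found in [1] for two Pauli matrices holds for generic matrices in every dimension, and for a permuted interaction it requires exactly that no factor stays in place. For a fixed nontrivial interaction, generic one-spin terms remove all level crossings unless the system splits or a Pfaffian changes sign.
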